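\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sorted stars - Symbolic $n$-photon inner-products and POVM-elements in $O(1.93^n)$ operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact symbolic algorithm for inner-products and effective POVM-elements of $n$ photons with arbitrary wave-packets.
An inner-product is reduced to one-photon overlaps using $O(1.93^n)$ additions, subtractions and multiplications.
The same bound holds for an entry of a POVM-element of a lossy interferometer with a fixed number of detectors, and $O(3.86^n)$ holds for any number of detectors.
Behind this is an algorithm which computes an $n\times n$ permanent over any commutative ring in $O(1.93^n)$ operations.
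The best earlier base known to us is $1.9845$.
\end{abstract}

\maketitle

\section{Introduction}
Photons with continuous spectra are conveniently handled symbolically.
Dahlberg's package QuAlg~\cite{qualg} does this by contracting creation and annihilation operators to delta-distributions and integrating these out.
What remains is an expression in the overlaps of the wave-packets.
Its main application is the effective POVM of a beam-splitter measurement on partially distinguishable photons~\cite{linklayer}.
No bound on the cost is given in~\cite{qualg}, and faster evaluation of large expressions is left there as an open task.

The difficulty is that an inner-product of $n$-photon states is a permanent,
\begin{equation}
    \per X=\sum_{\rho\in S_n}\prod_{i=1}^n X_{i\rho(i)},
\end{equation}
where $X$ is the matrix of overlaps, see for example~\cite{scheel}.
Written out, it has $n!$ terms.
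Ryser's formula~\cite{ryser} needs $2^n$ operations, up to polynomial factors, and Tichy's extension of it to detection probabilities of partially distinguishable photons needs $4^n$~\cite{tichy}.
Curticapean~\cite{curticapean} recently lowered the base for the permanent from $2$ to $2-10^{-40}$, over every commutative ring.
Yao, Wang and Liu~\cite{ywl} refined his method and reached $2^{0.988737}<1.9845$, which is the best bound we know of.\footnote{Exponential savings have also been announced for counting Hamiltonian cycles and perfect matchings~\cite{hamilton}. The recent subexponential algorithms for sparse matrices give no saving for dense ones, as explained in~\cite{curticapean,ywl}.}
We prove the following.

\begin{theorem}\label{thm:main}
Given $n$, one can construct in deterministic time $O(1.93^n)$ a circuit of additions, subtractions and multiplications which computes the permanent of every $n\times n$ matrix over every commutative ring with identity.
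More precisely, both the construction time and the size of the circuit are at most $e^{0.657n+o(n)}$.
\end{theorem}

The saving over $2^n$ thus grows from about $2^{0.0113n}$ to more than $2^{0.051n}$.
Since the ring is arbitrary, the entries can be unevaluated integrals, and the circuit is then a symbolic expression with shared subexpressions.

We build on several earlier ideas.
From~\cite{curticapean} we take the expansion into stars and the plan of forming short stars at once while keeping only a tally for the long ones.
Starting each short star at the first unused row is due to Koivisto~\cite{koivisto}, and we count states with generating functions as in~\cite{ywl}.
Cutting a set into groups and treating each pattern of intersections separately is also a known device, see for example~\cite{bkkn}.
Three ingredients are new.
First, \cite{curticapean,ywl} use one order of the rows for all terms, whereas we sort the terms into classes and give each class an order in which all of its terms behave typically.
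Second, our tallies switch halfway from counting up to counting down.
Third, we choose the cutoff between short and long by a majorization argument.

Section~\ref{sec:framework} describes the algorithm and proves theorem~\ref{thm:main}.
Section~\ref{sec:usage} applies it to states and measurements, and section~\ref{sec:povm} returns to the beam-splitter of~\cite{qualg}.

\section{Framework}\label{sec:framework}
We assume that $n$ exceeds a sufficiently large constant, since Ryser's formula can be used otherwise.

\subsection{Stars}
A \emph{star} is a non-empty set $B$ of rows, its \emph{block}, together with a column $j$, its \emph{centre}.
Its weight is
\begin{equation}
    \mu_{|B|}\prod_{i\in B}X_{ij},\qquad \mu_k=(-1)^{k-1}(k-1)!.
\end{equation}
A \emph{term} is a set of stars whose blocks partition the rows, and its weight is the product of their weights.
Different stars may have the same centre.

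The Binet--Minc identity~\cite{minc} says that $\per X$ is the sum of the weights of all terms.
To see this, fix a map $h$ from rows to columns.
The monomial $\prod_iX_{ih(i)}$ arises once for each way of partitioning the fibres of $h$ into blocks.
Since $\mu_k$ is the signed number of cycles on $k$ given points, each fibre contributes the sum of the signs of its permutations.
This is $1$ for a fibre with at most one element and $0$ otherwise, so only bijections remain.

\subsection{Cutoff}
The \emph{shape} of a term is the multiset of its block sizes.
For each shape we will choose a cutoff $L$, and call a block \emph{short} if its size is at most $L$ and \emph{long} otherwise.

We do this by comparison with one reference shape, which out of every $1000$ rows forms $10,29,40,22,13,8,2$ blocks of sizes $2,3,5,8,13,25,74$.
Formally, let $k_*(t)$ be the left-continuous step function on $(0,1]$ which takes these seven sizes, in increasing order, on the intervals with endpoints
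\begin{equation}
    0,\quad 0.02,\quad 0.107,\quad 0.307,\quad 0.483,\quad 0.652,\quad 0.852,\quad 1.
\end{equation}
For real $k>0$ and $0<y\le1$, write $\ell=\ln(1/y)$ and define
\begin{equation}
    f_k(y)=\begin{cases}
        y^k & \text{if } k\ell\le2,\\[2pt]
        e^{-2}\left(\dfrac{4}{k\ell}-1\right) & \text{if } k\ell>2.
    \end{cases}
\end{equation}
For $0\le\alpha\le1$ put
\begin{equation}\label{eq:NC}
    N(\alpha)=\int_\alpha^1\frac{dt}{k_*(t)},\qquad
    C(\alpha,y)=\int_0^\alpha\bigl(y-f_{k_*(t)}(y)\bigr)\,dt.
\end{equation}

\begin{lemma}\label{lem:cutoff}
For every shape one can find in polynomial time a cutoff $L\le74$ with the following property.
If $\alpha n$ rows lie in short blocks, then there are at most $N(\alpha)n$ long blocks, and
\begin{equation}\label{eq:cutoff}
    \sum_{B\ \mathrm{short}}|B|\bigl(y-y^{|B|}\bigr)\le C(\alpha,y)\,n\qquad\text{for all }0<y\le1.
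\end{equation}
\end{lemma}

\begin{proof}
List the rows by increasing block size.
For $(i-1)/n<t\le i/n$, let $k(t)$ be the block size of the $i$-th row in the list.
Consider
\begin{equation}
    \Delta(t)=\int_t^1\left(\frac1{k_*(s)}-\frac1{k(s)}\right)ds.
\end{equation}
On each maximal interval where $k$ is constant, $\Delta$ is convex, because $k_*$ is non-decreasing.
Hence $\Delta$ attains its maximum over $[0,1]$ at an endpoint $\alpha$ of such an interval.
Set $L=k(\alpha)$, or $L=0$ if $\alpha=0$.
Then exactly $\alpha n$ rows lie in short blocks.
The number of long blocks is $n\int_\alpha^1ds/k(s)$, which is at most $N(\alpha)n$ since $\Delta(\alpha)\ge\Delta(1)=0$.
Maximality also gives
\begin{equation}\label{eq:major}
    \int_t^\alpha\left(\frac1{k(s)}-\frac1{k_*(s)}\right)ds=\Delta(\alpha)-\Delta(t)\ge0\qquad(0\le t\le\alpha).
\end{equation}
If $\alpha>0$, taking $t$ just below $\alpha$ shows that $L\le k_*(\alpha)\le74$.

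Both sides of~\eqref{eq:cutoff} vanish at $y=1$, so fix $y<1$.
The function $r\mapsto y^{1/r}=e^{-\ell/r}$ is increasing, convex for $r\le\ell/2$ and concave for $r\ge\ell/2$.
The function $\varphi(r)=f_{1/r}(y)$ is obtained from it by replacing the convex part with the tangent at $r=\ell/2$.
So $\varphi$ is increasing, concave and differentiable, and $\varphi(r)\le y^{1/r}$.
Therefore
\begin{equation}
    y^{k(s)}-f_{k_*(s)}(y)\ \ge\ \varphi\Bigl(\frac1{k(s)}\Bigr)-\varphi\Bigl(\frac1{k_*(s)}\Bigr)
    \ \ge\ \varphi'\Bigl(\frac1{k(s)}\Bigr)\left(\frac1{k(s)}-\frac1{k_*(s)}\right).
\end{equation}
The factor $\varphi'(1/k(s))$ is a non-negative, non-decreasing step function of $s$.
On $(0,\alpha]$ it is thus a non-negative combination of indicator functions of intervals $(t,\alpha]$.
By~\eqref{eq:major}, the integral of the right-hand side over $(0,\alpha]$ is non-negative.
This proves~\eqref{eq:cutoff}, whose left-hand side is $n\int_0^\alpha(y-y^{k(s)})\,ds$.
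\end{proof}

From now on one such cutoff is fixed for each shape.

\subsection{Row order}
Split the rows, once and for all, into $g=\lceil\ln n\rceil$ \emph{groups} $G_1,\dots,G_g$ of size at most $\lceil n/g\rceil$.
The \emph{type} of a short block $B$ is the vector $(|B\cap G_1|,\dots,|B\cap G_g|)$.
The type of a long block is just its size.
The \emph{signature} of a term is the multiset of the types of its blocks.
It determines the shape, and hence $L$ and $\alpha$.

There are at most $(g+1)^{74}$ short types, and $e^{O(\sqrt n)}$ integer partitions of numbers up to $n$.
So the number of signatures, and of their sub-multisets, is at most
\begin{equation}\label{eq:signatures}
    (n+1)^{(g+1)^{74}}e^{O(\sqrt n)}=e^{o(n)}.
\end{equation}
The signatures can also be listed in time $e^{o(n)}$.
Indeed, a multiset of types is a signature exactly when its sizes add up to $n$, its division into short and long agrees with the cutoff of its shape, and its short types together fit into the groups.

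We will sum the terms of each signature separately, and may therefore renumber the rows for each signature.
Let $J=\lceil g^{1/4}\rceil$ and $\delta=300/J$, so that $\delta\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:order}
For every signature one can find in time $e^{o(n)}$ a numbering of the rows such that the following holds for every term with this signature and every $0\le p\le n$, where $y=1-p/n$.
\begin{enumerate}
    \item[(i)] At most $\sum_{B\ \mathrm{short}}|B|(y-y^{|B|})+\delta n$ rows $i>p$ lie in short blocks that meet $\{1,\dots,p\}$.
    \item[(ii)] The number of rows $i>p$ in long blocks differs from $(1-\alpha)yn$ by at most $\delta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $U$ of rows, let $R(U)$ and $D(U)$ be the numbers of its rows in short and in long blocks, respectively.
Let $Q(U)$ be the total size of the short blocks contained in $U$.
All three are monotone in $U$.
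When $U$ is a union of groups, they depend on the term only through its signature.
For $U=\{p+1,\dots,n\}$, the quantities in (i) and (ii) are $R(U)-Q(U)$ and $D(U)$.

Give the groups independent uniform labels in $\{1/J,2/J,\dots,1\}$.
For $t\in\{0,1/J,\dots,1\}$, let $U_t$ be the union of the groups with label at most $t$.
A block $B$ meets at most $|B|$ groups, so
\begin{equation}
    \mathbb E\,R(U_t)=\alpha tn,\qquad
    \mathbb E\,D(U_t)=(1-\alpha)tn,\qquad
    \mathbb E\,Q(U_t)\ge q(t):=\sum_{B\ \mathrm{short}}|B|\,t^{|B|}.
\end{equation}
Changing one label changes each of these variables by at most $74\lceil n/g\rceil$.
By the Efron--Stein inequality their variances are $O(n^2/g)$.
By Chebyshev's inequality, the probability that any of these $3(J+1)$ variables is further than $n/J$ from its mean is $O(J^3/g)=o(1)$.
So there is a labelling for which none is.
We find one by testing all $J^g=e^{o(n)}$ labellings, which requires only the signature.

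Number the rows by decreasing label of their group, breaking ties arbitrarily.
Then $U=\{p+1,\dots,n\}$ satisfies $U_t\subseteq U\subseteq U_{t+1/J}$ for some $t$, and monotonicity gives
\begin{equation}
    |R(U)-\alpha tn|\le\frac{2n}J,\qquad |D(U)-(1-\alpha)tn|\le\frac{2n}J,\qquad Q(U)\ge q(t)-\frac nJ.
\end{equation}
Since $R(U)+D(U)=yn$, we get $|y-t|\le4/J$, and (ii) follows.
The function $t\mapsto\alpha tn-q(t)$ is $74n$-Lipschitz on $[0,1]$.
Hence $R(U)-Q(U)\le\alpha yn-q(y)+(3+4\cdot74)n/J$, which gives (i).
\end{proof}

\subsection{The sweep}
Fix a signature $\sigma$ and number the rows as in lemma~\ref{lem:order}.
Split the columns into at most $\lceil\sqrt n\rceil$ \emph{bands}, each with at most $\lceil\sqrt n\rceil$ columns.
We define a weighted acyclic graph whose paths go through the rows in order.
For a vector $d$ of non-negative integers indexed by columns, $|d|$ denotes the sum of its entries and $d_\Gamma$ its restriction to a band $\Gamma$.

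\subsubsection{Nodes}
A node is a tuple $(p,S,d,Z,\tau)$ with the following parts:
\begin{itemize}
    \item $p$: The number of rows passed.
    \item $S\subseteq\{p+1,\dots,n\}$: The later rows which short blocks have already taken.
    \item $d\in\mathbb Z_{\ge0}^n$: A \emph{tally} for each column.
    \item $Z$: The set of \emph{turned} bands. Before its band is turned, $d_j$ counts the passed rows in long stars with centre $j$. Afterwards it counts those still to come.
    \item $\tau\subseteq\sigma$: The multiset of types not yet used.
\end{itemize}
The initial node is $(0,\emptyset,0,\emptyset,\sigma)$.
A node is \emph{final} if $p=n$, $d=0$ and $\tau$ is empty.

\subsubsection{Steps}
Each step handles the row $i=p+1$ and increases $p$ by one.
If $i\in S$, the only step is to remove $i$ from $S$, with weight $1$.
Otherwise the following steps are available:
\begin{itemize}
    \item \emph{Short block}: Choose $B\subseteq\{i,\dots,n\}\setminus S$ which contains $i$ and has a short type occurring in $\tau$.
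        Remove one copy of this type from $\tau$ and add $B\setminus\{i\}$ to $S$.
        The weight is $\mu_{|B|}\sum_j\prod_{i'\in B}X_{i'j}$.
    \item \emph{Count up}: Choose a column $j$ in a band which is not turned, and increase $d_j$ by one. The weight is $X_{ij}$.
    \item \emph{Count up and turn}: Choose a column $j$ in a band $\Gamma$ which is not turned, and increase $d_j$ by one.
        Then choose $d'\in\mathbb Z_{\ge0}^\Gamma$ with $|d'|\in\{|d_\Gamma|-1,|d_\Gamma|\}$, and a sub-multiset $\kappa$ of the long types in $\tau$.
        The weight is $X_{ij}\,w(d_\Gamma+d',\kappa)$.
        Finally replace $d_\Gamma$ by $d'$, remove $\kappa$ from $\tau$ and add $\Gamma$ to $Z$.
    \item \emph{Count down}: Choose a column $j$ in a turned band with $d_j>0$, and decrease $d_j$ by one. The weight is $X_{ij}$.
\end{itemize}
To define the integer $w(m,\kappa)$, take disjoint sets of sizes $m_j$ for $j\in\Gamma$.
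Then $w(m,\kappa)$ is the sum of $\prod_B\mu_{|B|}$ over all ways of partitioning each of these sets such that all the block sizes together form $\kappa$.
It depends only on $m$ and $\kappa$, which is why the rows themselves need not be remembered.

\subsubsection{Correctness}
Call a node \emph{admissible} if, with $y=1-p/n$, it satisfies
\begin{equation}\label{eq:admissible}
    |S|\le\sum_{B\ \mathrm{short}}|B|\bigl(y-y^{|B|}\bigr)+\delta n,\qquad
    |\supp d|\le N(\alpha)n,\qquad
    |d|\le(1-\alpha)\min(y,1-y)\,n+\delta n.
\end{equation}
The right-hand sides are rational numbers determined by $\sigma$ and $p$.
The weight of a path is the product of the weights of its steps.

\begin{lemma}\label{lem:sweep}
The total weight of the paths which lead from the initial node to a final node through admissible nodes equals the total weight of the terms with signature $\sigma$.
\end{lemma}

\begin{proof}
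First ignore admissibility.
A path to a final node specifies disjoint short blocks, a map $h$ from the other rows to columns, and a multiset $\kappa$ for each band that $h$ hits.
These data determine the path.
Indeed, each short block must be chosen at its first row.
A band which $h$ does not hit is never turned.
A band which receives $b\ge1$ rows must be turned, since its tallies end at zero.
For the same reason, $d'_j$ must be the number of later rows mapped to $j$.
If the turn happens at the $s$-th of the $b$ rows, then $b-s\in\{s-1,s\}$, which forces $s=\lceil b/2\rceil$.

At a turn we thus have $d_j+d'_j=|h^{-1}(j)|$ for all $j$ in the band.
Expanding the factor $w$ therefore splits these fibres into long stars with sizes $\kappa$ in all possible ways.
Expanding the sum over $j$ in the weight of a short block chooses its centre.
Since $\tau$ ends empty, each resulting product is the weight of a term with signature $\sigma$.
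Conversely, a term with signature $\sigma$ specifies the short blocks, $h$ and the multisets $\kappa$, and the choices just described give a path to a final node.
So every such term appears exactly once.

It remains to check that the path of a term visits only admissible nodes.
The bound on $|S|$ is lemma~\ref{lem:order}(i).
If $d_j>0$ then $j$ is the centre of a long star, so the bound on $|\supp d|$ follows from lemma~\ref{lem:cutoff}.
When $s$ of the $b$ rows of a band $\Gamma$ have been passed, we have $|d_\Gamma|=\min(s,b-s)$.
Summing over the bands, $|d|$ is at most the number of passed rows in long blocks, and also at most the number of later rows in long blocks.
The bound on $|d|$ now follows from lemma~\ref{lem:order}(ii).
\end{proof}

\subsection{Cost}
\begin{lemma}\label{lem:count}
There are at most $e^{0.657n+o(n)}$ admissible nodes, uniformly over all signatures.
\end{lemma}

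\begin{proof}
There are $e^{o(n)}$ choices of $(p,Z,\tau)$, so we fix $p$ and count the pairs $(S,d)$.
For $\theta,\eta\ge0$ and $\zeta>0$, summing over all pairs gives
\begin{equation}\label{eq:gf}
    \sum_{S,d}e^{-\theta|S|-\eta|\supp d|-\zeta|d|}
    =\bigl(1+e^{-\theta}\bigr)^{yn}\left(1+\frac{e^{-\eta}}{e^\zeta-1}\right)^n.
\end{equation}
The conditions~\eqref{eq:admissible} bound each admissible summand from below, and hence the number of admissible pairs from above.

If $y<e^{-2}$, take $(\theta,\eta,\zeta)=(0,0,2)$.
Since $y\ln2+2y-\ln(1-e^{-2})<0.52$, there are at most $e^{0.52n+o(n)}$ admissible pairs.

If $y\ge e^{-2}$, we also use~\eqref{eq:cutoff}.
For fixed $\theta,\eta,\zeta$ there are then at most $e^{F(\alpha,y)n+o(n)}$ admissible pairs, where
\begin{equation}\label{eq:F}
    F(\alpha,y)=y\ln\bigl(1+e^{-\theta}\bigr)+\theta\,C(\alpha,y)+\eta\,N(\alpha)+\zeta(1-\alpha)\min(y,1-y)+\ln\left(1+\frac{e^{-\eta}}{e^\zeta-1}\right).
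\end{equation}
Table~\ref{tab:cert} covers $0\le\alpha\le1$ by eight intervals and gives $(\theta,\eta,\zeta)$ for each.
Inside each interval $k_*$ is constant, so $F$ is affine in $\alpha$ and only the two endpoints need to be checked.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccc|ccccc|ccccc}
\hline\hline
 & & & & \multicolumn{5}{c|}{left endpoint} & \multicolumn{5}{c}{right endpoint}\\
$k_*$ & $\theta$ & $\eta$ & $\zeta$ & $\alpha$ & $N$ & $y_0$ & $C$ & $F\le$ & $\alpha$ & $N$ & $y_0$ & $C$ & $F\le$\\
\hline
2  & 6.50 & 3.10 & 0.28 & 0     & 0.124 & 0.500 & 0       & 0.6557 & 0.020 & 0.114 & 0.500 & 0.00500 & 0.6544\\
3  & 3.37 & 3.42 & 0.25 & 0.020 & 0.114 & 0.500 & 0.00500 & 0.6552 & 0.107 & 0.085 & 0.500 & 0.03763 & 0.6551\\
5  & 1.80 & 4.00 & 0.22 & 0.107 & 0.085 & 0.500 & 0.03763 & 0.6543 & 0.207 & 0.065 & 0.611 & 0.09072 & 0.6565\\
5  & 1.66 & 4.05 & 0.24 & 0.207 & 0.065 & 0.614 & 0.09076 & 0.6566 & 0.307 & 0.045 & 0.647 & 0.14403 & 0.6550\\
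8  & 1.00 & 4.70 & 0.24 & 0.307 & 0.045 & 0.731 & 0.13800 & 0.6563 & 0.483 & 0.023 & 0.746 & 0.25004 & 0.6564\\
13 & 0.62 & 5.40 & 0.25 & 0.483 & 0.023 & 0.812 & 0.22857 & 0.6556 & 0.652 & 0.010 & 0.817 & 0.35220 & 0.6558\\
25 & 0.34 & 6.50 & 0.25 & 0.652 & 0.010 & 0.886 & 0.29040 & 0.6553 & 0.852 & 0.002 & 0.887 & 0.45742 & 0.6549\\
74 & 0.15 & 9.30 & 0.30 & 0.852 & 0.002 & 0.950 & 0.30301 & 0.6565 & 1     & 0     & 0.950 & 0.44253 & 0.6566\\
\hline\hline
\end{tabular}
\caption{Parameters for~\eqref{eq:F}. The column $C$ gives $C(\alpha,y_0)$ to five decimals, and the next column is an upper bound on $F(\alpha,y_0)$. All other entries are exact.}
\label{tab:cert}
\end{table}

For fixed $\alpha$, the function $F$ is concave in $y$ on $[e^{-2},1]$, because each $f_k$ is convex there.
Indeed, the derivatives of its two branches are $ky^{k-1}$ and $4e^{-2}/(ky\ell^2)$.
They agree at $k\ell=2$, and both are non-decreasing in $y$ when $k\ge1$ and $\ell\le2$.
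So each of the sixteen cases is settled by evaluating $F$ and $F'=\partial F/\partial y$ near the listed point $y_0$.
\begin{itemize}
    \item In the five cases with $y_0=1/2$, the first two summands of~\eqref{eq:F} together have derivative between $0$ and $0.193$ at $y_0$, while $\zeta(1-\alpha)>0.196$.
        Hence the maximum is at the kink $y_0$.
    \item In the other eleven cases, substitution gives $F'(y_0-0.01)>0>F'(y_0+0.01)$ and $|F'(y_0)|<0.01$.
        Hence the maximum is within $0.01$ of $y_0$, and by the tangent at $y_0$ it is at most $F(\alpha,y_0)+10^{-4}$.
\end{itemize}
Each evaluation is elementary, since $C$ is a sum of at most seven terms.
For example, in the last case
\begin{align*}
    C(1,0.95)&\approx0.00095+0.00806+0.03524+0.05044+0.07380+0.13452+0.13952=0.44253,\\
    F(1,0.95)&\approx0.58991+0.06638+0+0+0.00026=0.65655.
\end{align*}
In all cases $F\le0.6566+10^{-4}<0.657$.
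\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For each signature, generate the reachable admissible nodes in order of increasing $p$.
Give the initial node the value $1$.
Give every other node the sum, over its incoming steps, of the weight of the step times the value of the node it leaves.
By lemma~\ref{lem:sweep} and the Binet--Minc identity, the values of the final nodes of all signatures add up to $\per X$.

A node has at most $n^{O(1)}(n+1)^{\lceil\sqrt n\rceil}e^{O(\sqrt n)}=e^{o(n)}$ outgoing steps.
The integer $w(m,\kappa)$ can be found in time $e^{O(\sqrt n)}$.
To do so, go through the sets one at a time and repeatedly choose the size $k$ of the block containing the first of the $r$ remaining elements, with factor $\binom{r-1}{k-1}\mu_k$.
Only the current set, $r$ and the unused part of $\kappa$ need to be remembered.
Moreover $|w|\le\prod_jm_j!=e^{O(n\log n)}$, so multiplying by $w$ takes $O(n\log n)$ additions and subtractions.
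Each step thus costs polynomially many ring operations.

By~\eqref{eq:signatures} and lemma~\ref{lem:count}, the size of the circuit and the time to construct it are at most $e^{0.657n+o(n)}$.
This is $O(1.93^n)$ because $\ln1.93>0.6575$.
\end{proof}

\section{Usage}\label{sec:usage}
We now take the ring to consist of complex polynomials in one-photon integrals, which are kept as symbols.
The reductions to permanents in this section are standard~\cite{scheel,tichy,shchesnovich,seron}, and we derive them for completeness.
The resulting bounds are new.

\subsection{Fock states}
For a wave-packet $\phi$ with component $\phi_x(\omega)$ in spatial mode $x$, let $a^\dagger(\phi)=\sum_x\int d\omega\,\phi_x(\omega)a_x^\dagger(\omega)$.
Integrating out one delta-distribution gives $[a(\phi),a^\dagger(\psi)]=\langle\phi|\psi\rangle$.
Consider the states
\begin{equation}\label{eq:states}
    |\Phi\rangle=a^\dagger(\phi_1)\cdots a^\dagger(\phi_n)|0\rangle,\qquad
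    |\Psi\rangle=a^\dagger(\psi_1)\cdots a^\dagger(\psi_n)|0\rangle,
\end{equation}
with no assumption on the $2n$ wave-packets.

\begin{corollary}
The inner-product $\langle\Phi|\Psi\rangle$ can be computed from the overlaps $\langle\phi_i|\psi_j\rangle$ in $O(1.93^n)$ operations.
\end{corollary}

\begin{proof}
Commuting the annihilation operators to the right pairs each of them with one creation operator, in all possible ways. Thus
\begin{equation}\label{eq:wick}
    \langle\Phi|\Psi\rangle=\per\bigl(\langle\phi_i|\psi_j\rangle\bigr)_{ij},
\end{equation}
and theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Measuring}
A passive interferometer with $M$ photon-counting detectors acts on one photon as an isometry $V$ into $\mathcal H_0\oplus\dots\oplus\mathcal H_M$.
Here $\mathcal H_0$ holds the lost photons and $\mathcal H_m$ those registered by detector $m$.
Both the interferometer and the loss may depend on frequency.
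Let $P_m$ project onto $\mathcal H_m$ and put $T_m=V^\dagger P_mV$.
Let $E_c$ be the effective POVM-element on the input for the counts $c=(c_1,\dots,c_M)$.

\begin{corollary}\label{cor:povm}
The entry $\langle\Phi|E_c|\Psi\rangle$ can be computed from the integrals $\langle\phi_i|T_m|\psi_j\rangle$ in $O(1.93^n)$ operations if $M$ is fixed, or more generally if $M=o(n)$.
For arbitrary $M$ it can be computed in $O(3.86^n)$ operations.
\end{corollary}

\begin{proof}
Put $c_0=n-c_1-\dots-c_M$.
We may assume $c_0\ge0$, since the entry vanishes otherwise.
Weighting each outcome by $\prod_{m=0}^Mz_m^{c_m}$ is the same as applying $\sum_mz_mP_m$ to every outgoing photon.
So~\eqref{eq:wick} gives
\begin{equation}\label{eq:povm}
    \sum_c\langle\Phi|E_c|\Psi\rangle\prod_{m=0}^Mz_m^{c_m}
    =\per\Bigl(\sum_{m=0}^Mz_m\langle\phi_i|T_m|\psi_j\rangle\Bigr)_{ij}.
\end{equation}
To extract the coefficient for one $c$, set $z_m=0$ whenever $c_m=0$.
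For every other $m$, multiply by $z_m^{-c_m}$ and average over the $(c_m+1)$-th roots of unity.
A monomial with exponents $c'$ survives only if $c'_m\ge c_m$ for all $m$.
All monomials have degree $n$, so this means $c'=c$.

The number of permanents used is
\begin{equation}
    \prod_{m=0}^M(c_m+1)\le\min\left\{2^n,\ \Bigl(1+\frac n{M+1}\Bigr)^{M+1}\right\}.
\end{equation}
The second bound is $e^{o(n)}$ when $M=o(n)$, and each permanent costs $e^{0.657n+o(n)}$ operations.
\end{proof}

With the algorithm of~\cite{ywl} in place of theorem~\ref{thm:main}, the two bases would be $1.9845$ and $3.969$.

\section{POVM-example}\label{sec:povm}
Consider the lossless balanced beam-splitter of~\cite{qualg,linklayer}, for which $M=2$.
The matrix in~\eqref{eq:povm} has entries $\frac12(z_1\pm z_2)$ times the overlap of the two spectra.
The sign is $+$ if the two photons enter through the same port and $-$ otherwise.

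Take normalised spectra $\phi$ and $\psi$ for the two ports and let $v=\langle\phi|\psi\rangle$.
As a basis, take the vacuum, a photon in the first port, a photon in the second port, and a photon in each port.
The coefficients of $z_1$ and $z_1z_2$ give
\begin{equation}
    E_{(1,0)}=\frac12\begin{pmatrix}0&0&0&0\\0&1&v&0\\0&\bar v&1&0\\0&0&0&0\end{pmatrix},\qquad
    E_{(1,1)}=\frac12\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&0&0&0\\0&0&0&1-|v|^2\end{pmatrix}.
\end{equation}
At $v=0.9$ the first matrix is the one printed in~\cite{qualg}.
The second shows the Hong--Ou--Mandel dip.

Now let there be $n$ photons, each with its own spectrum.
By corollary~\ref{cor:povm}, every entry of every POVM-element between states of the form~\eqref{eq:states} has a symbolic expression of size $O(1.93^n)$.
This case already contains the general problem.
If all photons enter through one port, then
\begin{equation}
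    \langle\Phi|E_{(n,0)}|\Psi\rangle=2^{-n}\per\bigl(\langle\phi_i|\psi_j\rangle\bigr)_{ij},
\end{equation}
and any complex matrix $X$ is obtained from orthonormal $\phi_i$ and $\psi_j=\sum_iX_{ij}\phi_i$.
So a smaller base for the beam-splitter POVM would also be a smaller base for the complex permanent.

\section{Conclusion}
We have lowered the base of the exact cost of the permanent from $1.9845$ to $1.93$, and with it the cost of the multi-photon calculations for which QuAlg was written.
The result is asymptotic.
The algorithm has not been implemented, it uses exponential memory, and its $e^{o(n)}$ overhead is far too large for the photon numbers of experiments.
Directions for further work include:
\begin{itemize}
    \item Reduce the overhead, in particular the number of signatures and the error $\delta$ in lemma~\ref{lem:order}.
    \item Lower the base, which we do not claim to be optimal. For instance, our row orders control the total of the tallies but not their distribution.
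    \item Share work between the up to $2^n$ permanents in corollary~\ref{cor:povm} when there are many detectors.
\end{itemize}

\end{document}
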